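\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ff}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Directed algebras on surfaces]{Realizing directed algebras on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parindent}{0em}
\setlength{\parskip}{1.5ex}

\begin{abstract}
We determine which directed dg algebras come from exceptional collections on
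rational surfaces with a smooth anticanonical curve. For path algebras the
answer is an explicit condition on the adjacency matrix of the quiver. For a
large class of quivers, including those with at most two parallel arrows, the
same condition decides whether the derived category embeds in that of any
smooth projective surface.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the categories generated by exceptional collections on
smooth complex projective surfaces. Orlov \cite{Orl16} showed that every proper
dg category with a full exceptional collection embeds in the bounded derived
category $D(X)$ of some smooth projective variety. The dimension of $X$ is
large in general. For noncommutative planes he found embeddings with
$\dim X=4$ (see \cite{Orl15}).

The question of when $X$ can be a surface was taken up by Belmans and
Raedschelders \cite{BeRa17}. They found two obstructions: the antisymmetric
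part of the Euler form must have rank at most two, and its symmetric part can
have at most two negative squares. They also gave examples of path algebras
which embed. Tevelev and Urz\'ua \cite{TeUr22} obtained many more from
smoothings of chains of Wahl singularities.

We give a necessary and sufficient condition for rational surfaces with a smooth
anticanonical curve. Two of the resulting obstructions hold on every surface.

\subsection{Results}

Let $C$ be a smooth projective curve of genus one. The spherical objects of
$D(C)$ are the shifts of stable bundles and of skyscraper sheaves $\Oo_p$. Each
has a phase $\phi(F)\in\Rr$, determined by
\[
-\deg F+i\rk F\in\Rr_{>0}\,e^{i\pi\phi(F)},\qquad \phi(F[1])=\phi(F)+1
\]
and by $0<\phi(F)\leq1$ for sheaves. Thus $\phi(\Oo_p)=1$.

A \emph{word} is a sequence $w=(S_1,\ldots,S_n)$ of spherical objects. We write
$T_w=T_{S_1}\circ\cdots\circ T_{S_n}$ for the product of their twist functors.
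We write $D(w)$ for the perfect derived category of the directed dg category with
objects $1,\ldots,n$, whose complex of morphisms from $j$ to $k$ is
$\RHom(S_j,S_k)$ for $j<k$, $\Cc$ for $j=k$, and $0$ for $j>k$. An embedding
always means a fully faithful exact functor.

A \emph{$C$-surface} is a smooth projective rational surface containing $C$ as an
anticanonical divisor. An exceptional collection on a $C$-surface restricts to
a word $w$, and it generates a category equivalent to $D(w)$
(lemma \ref{restrict}). So the problem is to find the words which occur.

\begin{theorem}\label{main}
Let $w$ be a word and let $p\in C$. The following are equivalent:
\begin{enumerate}
\item $w$ is the restriction of an exceptional collection on a $C$-surface;
\item $w$ is the restriction of an initial segment of a full exceptional
collection on a $C$-surface;
\item either $\phi(T_w\Oo_p)<3$, or $T_w\Oo_p\cong\Oo_p[2]$.
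\end{enumerate}
\end{theorem}

For the categories $D(w)$, allowing arbitrary surfaces makes little difference:

\begin{theorem}\label{any}
Let $w$ be a word of length $n$.
\begin{enumerate}
\item If $D(w)$ embeds in the derived category of a smooth projective surface,
then $\phi(T_wF)\leq\phi(F)+2$ for some spherical object $F$.
\item If $\phi(T_wF)<\phi(F)+2$ or $T_wF\cong F[2]$ for some spherical object
$F$, then $D(w)$ embeds in the derived category of a $C$-surface.
\item If $n\leq11$, the condition in {\rm(1)} implies the condition in
{\rm(2)}, so it is necessary and sufficient.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{three}
$D(w)$ embeds in the derived category of a rational surface if
\begin{enumerate}
\item $w$ is any word of length three; or
\item the letters of $w$ have the same phases as the restriction of a full
exceptional collection on a del Pezzo surface.
\end{enumerate}
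\end{corollary}

The first case contains the three vertex algebra defined by the multiplication
$H^0(L)\otimes H^0(M)\to H^0(L\otimes M)$, for any ample line bundles $L,M$ on
$C$. For $L,M$ of degree three these are the noncommutative planes of elliptic
type (see \cite{BoPo93}). The second case consists of noncommutative del Pezzo
surfaces. It is closely related to the derived equivalences of Rains
\cite{Rai19} among noncommutative rational surfaces with $K^2=0$, which offer
another route to it.

Now let $Q$ be a finite quiver without oriented cycles and let $D(Q)$ be the
bounded derived category of its path algebra. Let $b_{jk}$ be the number of
arrows from $j$ to $k$ minus the number of arrows from $k$ to $j$.

\begin{theorem}\label{quiver}
The following are equivalent:
\begin{enumerate}
\item $D(Q)$ embeds in the derived category of a rational surface with a smooth
anticanonical curve;
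\item $D(Q)$ is equivalent to the category generated by part of a full
exceptional collection on a rational surface;
\item there are primitive vectors $v_j\in\Zz^2$ with $b_{jk}=\det(v_j,v_k)$.
\end{enumerate}
If no nonzero row of $(b_{jk})$ is divisible by an odd prime, these are also
equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $D(Q)$ embeds in the derived category of a smooth projective surface.
\end{enumerate}
\end{theorem}

The existence half of this theorem overlaps with the examples of
\cite{TeUr22}. Proposition \ref{arith} turns (3) into a condition on greatest
common divisors. For instance, the acyclic triangle with all arrows doubled
passes both tests of \cite{BeRa17}, but it is realized on no surface.

For arbitrary surfaces we leave two cases open. The first is that of the words
of length $n\geq12$ which satisfy the condition in theorem \ref{any}(1) but not
the one in theorem \ref{any}(2). By proposition \ref{normal} these define
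noncommutative rational surfaces with $K^2\leq0$. The second is that of the
quivers for which $b_{jk}=\det(v_j,v_k)$ can be solved with all
$v_j\notin2\Zz^2$, but not with primitive $v_j$. An example is the triangle with
multiplicities $1,3,3$.

The method is to lengthen a word until $T_w\Oo_p\cong\Oo_p[2]$, and then to
lower the ranks by mutations. What remains is three or four line bundles, which
determine a plane or a Hirzebruch surface, and a list of points of $C$, which we
blow up. Attaching a fan to an exceptional collection and lowering ranks are
ideas of Hille and Perling \cite{HiPe11}, \cite{Per18}. For a proof that our
condition is necessary we study the projection of a skyscraper sheaf, as
Pirozhkov did in \cite{Pir23}.

Section 2 collects the facts we need about twists, and section 3 treats
restriction and blowing up. Section 4 brings words to a normal form. Theorem
\ref{main} is proved in section 5, theorem \ref{any} and its corollary in
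section 6, and theorem \ref{quiver} in section 7.

\section{Twists on an elliptic curve}

Here we describe the effect of a twist on phases. The background can be found in
\cite{Ati57} and \cite{SeTh01}.

Write $v(F)=(-\deg F,\rk F)\in\Zz^2$ and $\la\ ,\ \ra=\det$, so that
$\chi(E,F)=\la v(E),v(F)\ra$. The vector of a spherical object is primitive.
Every $x\in\Rr$ for which $\Rr_{>0}e^{i\pi x}$ contains a lattice point is the
phase of infinitely many spherical objects. For spherical $E,F$, stability and
Serre duality give:
\begin{itemize}
\item if $\phi(E)>\phi(F)$ then $\Hom(E,F)=0$;
\item if $\phi(E)=\phi(F)$ and $E\not\cong F$ then $\RHom(E,F)=0$;
\item if $0<\phi(F)-\phi(E)<1$ then $\RHom(E,F)$ lies in degree $0$.
\end{itemize}

The twist by a spherical object $S$ is the autoequivalence defined by the triangle
\[
\RHom(S,F)\otimes S\to F\to T_SF .
\]
We have $T_{S[1]}\cong T_S$, $T_SS\cong S$, $T_{\Oo_p}F\cong F(p)$ and
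$T_{T_SS'}\cong T_ST_{S'}T_S^{-1}$. With $s=v(S)$, the twist acts on $\Zz^2$ by
\[
t_s(v)=v-\la s,v\ra s .
\]
Let $\tau_S:\Rr\to\Rr$ be the lift of the action of $t_s$ on the rays
$\Rr_{>0}e^{i\pi x}$ which fixes $\phi(S)+\Zz$ pointwise. It is an increasing
homeomorphism commuting with $x\mapsto x+1$, and $x<\tau_S(x)<x+1$ for
$x\notin\phi(S)+\Zz$.

\begin{lemma}\label{phase}
For spherical $F$ we have $\phi(T_SF)=\tau_S(\phi(F))$. If $\chi(S,F)=0$ then
$T_SF\cong F$.
\end{lemma}
\begin{proof}
If $\chi(S,F)=0$ then $F$ is a shift of $S$ or $\RHom(S,F)=0$, so
$T_SF\cong F$. Otherwise shift $S$ so that $\phi(S)<\phi(F)<\phi(S)+1$. Then $T_SF$ is an
extension of copies of $S[1]$ by $F$, so its phase lies in
$[\phi(F),\phi(S)+1]$. In this interval the phase is determined by the vector
$t_s(v(F))$.
\end{proof}

In particular the group generated by twists and shifts preserves the order of
phases, and $\phi(T_wF)$ depends only on the phases of $F$ and of the letters of $w$.

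\begin{lemma}\label{reach}
If $F,G$ are spherical and $\phi(F)<\phi(G)$, then $T_wF\cong G$ for some word $w$.
\end{lemma}
\begin{proof}
A rational cone in the plane can be subdivided into unimodular cones. Inserting
intermediate objects, we may therefore assume that $\phi(G)-\phi(F)<1$ and
$\la v(F),v(G)\ra=1$. Then $\RHom(F,G)=\Cc$, and the spherical object $S=T_FG$
fits in a triangle
\[
S[-1]\to F\to G .
\]
The first map is nonzero because $G$ is indecomposable. As $\chi(S,F)=-1$, this
map spans $\RHom(S,F)$. Hence $G\cong T_SF$.
\end{proof}

Call two words \emph{equivalent} if they are related by shifts of single letters,
by the moves
\begin{equation}\label{move}
(\ldots,S,S',\ldots)\longmapsto(\ldots,T_SS',S,\ldots)
\end{equation}
and by their inverses $(S,S')\mapsto(S',T_{S'}^{-1}S)$. Equivalent words have
isomorphic functors $T_w$.

\section{Restriction and blowing up}

In this section we construct the basic examples. Let $i:C\to X$ be the inclusion
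into a $C$-surface. All functors are derived. The left mutation through an exceptional
object $E$ is defined by the triangle $\RHom(E,A)\otimes E\to A\to L_EA$.

\begin{lemma}\label{restrict}
Let $(E_1,\ldots,E_n)$ be an exceptional collection on $X$ and let $S_j=i^*E_j$.
\begin{enumerate}
\item $w=(S_1,\ldots,S_n)$ is a word.
\item For $j<k$, the map $\RHom(E_j,E_k)\to\RHom(S_j,S_k)$ is an isomorphism and
$i^*L_{E_j}E_k\cong T_{S_j}S_k$.
\item The $E_j$ generate a category equivalent to $D(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $0\to K_X\to\Oo_X\to\Oo_C\to0$ and Serre duality give a triangle
\[
\RHom(E_k,E_j)^*[-2]\to\RHom(E_j,E_k)\to\RHom(S_j,S_k).
\]
For $j=k$ it shows that $\RHom(S_j,S_j)=\Cc\oplus\Cc[-1]$, which is (1). For $j<k$
the first term vanishes, which gives (2). The dg category with objects $E_j$ is
quasi-equivalent to its directed subcategory, so (3) follows from (2).
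\end{proof}

Call a word \emph{completable} if it satisfies condition (2) of theorem
\ref{main}. By lemma \ref{restrict}, mutations of exceptional collections induce
the moves (\ref{move}). Hence a word equivalent to a completable word is
completable. So is an initial segment of a completable word.

A word will be called \emph{standard} if it has the form
\[
(L_1,\ldots,L_m,\Oo_{p_1},\ldots,\Oo_{p_N})
\]
where the $L_j$ are line bundles of degrees $d_j$, and either
\begin{itemize}
\item $m=3$ and $d_2-d_1=d_3-d_2=3$; or
\item $m=4$ and $d_2-d_1=d_4-d_3=2$.
\end{itemize}
The points $p_j$ need not be distinct.

\begin{proposition}\label{basic}
A standard word $w$ with $T_w\Oo_p\cong\Oo_p[2]$ is completable.
\end{proposition}
\begin{proof}
The twists by skyscraper sheaves fix $\Oo_p$. In the Grothendieck group of $C$
we have $[T_SF]=[F]-\chi(S,F)[S]$. Applying this $m$ times gives
\[
[T_w\Oo_p]-[\Oo_p]=
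\begin{cases}
-[L_1]+2[L_2]-[L_3]&(m=3)\\
-[L_1]+[L_2]+[L_3]-[L_4]&(m=4).
\end{cases}
\]
The left side is zero. Put $M=L_2L_1^{-1}$ and take determinants. We find
$L_3\cong L_1M^2$ if $m=3$, and $L_4\cong L_3M$ if $m=4$.
\begin{enumerate}
\item[Step 1.] We realize $(L_jL_1^{-1})_{j\leq m}$ by a full exceptional
collection. If $m=3$, embed $C$ in $\Pp^2$ by $M$ and take
$(\Oo,\Oo(1),\Oo(2))$.

If $m=4$, let $\pi:C\to\Pp^1$ be the double cover given by $M$ and put
$M'=L_3L_1^{-1}$. The surjection $\pi^*\pi_*M'\to M'$ embeds $C$ as a bisection of the
Hirzebruch surface $\Pp(\pi_*M')$, with $\Oo(1)|_C=M'$. The class $K+C$ has
degree zero on the fibers, so it is a multiple of the fiber class $f$. It has
degree zero on $C$ by adjunction, so it is zero. Take the collection
$(\Oo,\Oo(f),\Oo(1),\Oo(1)\otimes\Oo(f))$, which is full by \cite{Orl92}.
\item[Step 2.] Let $(E_1,\ldots,E_k)$ be a full exceptional collection on a
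$C$-surface and let $\sigma$ be the blow up at $q\in C$, with exceptional curve
$R$. The strict transform of $C$ is anticanonical and isomorphic to $C$. By
\cite{Orl92} the collection $(\sigma^*E_1,\ldots,\sigma^*E_k,\Oo_R)$ is full and
exceptional. Its restriction is the old word followed by $\Oo_q$. Also
$\Oo(R)$ restricts to $\Oo_C(q)$.

Blow up $p_1,\ldots,p_N$ in turn, and then the points of a divisor representing
$L_1$. On the resulting surface $L_1$ extends to a line bundle. Tensoring by it
gives a full exceptional collection whose restriction begins with $w$.\qedhere
\end{enumerate}
\end{proof}

\section{The polygon of a word}

Our aim in this section is the following normal form. It is a variant of the
classification of exceptional bases in \cite{Per18}, \cite{Kuz17} and
\cite{HaTh20}, and we give a direct proof.

\begin{proposition}\label{normal}
A word $w$ with $\phi(T_w\Oo_p)=3$ is equivalent to a standard word.
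\end{proposition}

We first set up notation for an arbitrary spherical object $F$, since it will be needed again
in section 6. If $\chi(S,F)=0$ then $\chi(T_SS',F)=\chi(S',F)$. So the moves
(\ref{move}) carry the letters with $\chi(S,F)=0$ to the right end of $w$,
without changing $\chi(\,\cdot\,,F)$ on the other letters. Let
$u=(S_1,\ldots,S_m)$ be the word formed by the other letters, shifted so that
\[
r_j=\chi(S_j,F)>0 .
\]
By lemma \ref{phase}, $T_wF\cong T_uF$. Put $s_j=v(S_j)$,
$g_j=t_{s_1}\cdots t_{s_j}\in SL_2(\Zz)$, and
\[
F_j=T_{S_1}\cdots T_{S_j}F,\qquad\alpha_j=v(F_j)=g_j\alpha_0,\qquad
e_j=-g_{j-1}s_j=-g_js_j .
\]
Lemma \ref{phase} and the formula for $t_s$ give
\begin{gather}
0<\phi(F_j)-\phi(F_{j-1})<1,\label{steps}\\
\alpha_j-\alpha_{j-1}=r_je_j,\qquad\la\alpha_{j-1},\alpha_j\ra=r_j^2 .\label{edges}
\end{gather}
Define
\[
\delta_j=\la e_j,e_{j+1}\ra=\chi(S_j,S_{j+1}),\qquad
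D_j=\la\alpha_{j+1},\alpha_{j-1}\ra .
\]
Expanding $\la\alpha_j-\alpha_{j-1},\alpha_{j+1}-\alpha_j\ra$ we get
\begin{equation}\label{markov}
\delta_jr_jr_{j+1}=r_j^2+r_{j+1}^2+D_j .
\end{equation}

\begin{proof}[Proof of proposition \ref{normal}]
Take $F=\Oo_p$, so that $r_j=\rk S_j$. Among the words equivalent to $w$ choose
one for which the sum of the absolute values of the ranks is least. As above we
may take it to be $(S_1,\ldots,S_m,\Oo_{p_1},\ldots,\Oo_{p_N})$, with $S_j$ a
stable bundle of rank $r_j$ and degree $d_j$.

Since $\phi(F_m)=\phi(F_0)+2$, we have $\alpha_m=\alpha_0$. By (\ref{steps}) the
$\alpha_j$ are the vertices of a closed polygon going once counterclockwise
around the origin. We read indices modulo $m$. Then (\ref{markov}) also holds for
$j=m$, with $\delta_m=\la e_m,e_1\ra=\chi(S_m,T_u^{-1}S_1)$.

Moving $S_1$ to the right shows that $u$ is equivalent to
$(S_2,\ldots,S_m,T_u^{-1}S_1)$. The functor $T_u$ fixes $v(\Oo_p)$, so it
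preserves ranks. This rotation therefore permutes the $r_j$ and the $\delta_j$
cyclically.

Call the vertex $\alpha_j$ \emph{convex} if $\delta_j>0$, that is, if the polygon
turns strictly left there. Every extreme point of the convex hull of the polygon is a convex
vertex, so there are at least three of them.

Let $\alpha_j$ be convex. The move (\ref{move}) replaces the rank $r_{j+1}$ by
$|r_{j+1}-\delta_jr_j|$, and the inverse move replaces $r_j$ by
$|r_j-\delta_jr_{j+1}|$. For $j=m$ we rotate first. By minimality,
$\delta_jr_j\geq2r_{j+1}$ and $\delta_jr_{j+1}\geq2r_j$. So (\ref{markov}) gives
\begin{equation}\label{wide}
D_j\geq|r_j^2-r_{j+1}^2|\geq0 .
\end{equation}
In particular the angle from $\alpha_{j-1}$ to $\alpha_{j+1}$ is at least $\pi$.
There are two cases.
\begin{enumerate}
\item Two convex vertices are not adjacent. The corresponding angles do not
overlap, so both equal $\pi$ and $m=4$. After a rotation these vertices are
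$\alpha_1$ and $\alpha_3$. Then $D_1=0$, so $r_1=r_2$ by (\ref{wide}), and
(\ref{markov}) gives
\[
2=\delta_1=r_1(d_2-d_1).
\]
If $r_1=2$ then $d_1$ and $d_2$ are both odd, which contradicts this equation.
Hence $r_1=r_2=1$ and $d_2-d_1=2$. Likewise $r_3=r_4=1$ and $d_4-d_3=2$.
\item Any two convex vertices are adjacent. Then $m=3$, all vertices are convex,
and $D_j=r_{j+2}^2$ by (\ref{edges}). Let $a\geq b\geq c$ be the three ranks. By
(\ref{wide}) we have $a^2\leq b^2+c^2$, so $1\leq a/b\leq\sqrt2$. Hence
\[
2<\frac{a^2+b^2+c^2}{ab}\leq\frac ab+\frac{2b}a\leq3 .
\]
The first fraction is an integer by (\ref{markov}), so it equals $3$. This forces
$a=b=c$. Therefore
\[
3=a(d_2-d_1)=a(d_3-d_2).
\]
If $a=3$ then one of the consecutive integers $d_1,d_2,d_3$ is divisible by $3$,
although the $s_j$ are primitive. Hence $a=1$.
\end{enumerate}
In both cases the word is standard.
\end{proof}

\section{The realization theorem}

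We now prove theorem \ref{main}. Since (2) clearly implies (1), two implications
remain.

\subsection{Construction of the surface}

\begin{proof}[Proof that {\rm(3)} implies {\rm(2)}]
If $T_w\Oo_p\cong\Oo_p[2]$ then $w$ is equivalent to a standard word by
proposition \ref{normal}. That word is completable by proposition \ref{basic},
and hence so is $w$.

If $\phi(T_w\Oo_p)<3$, lemma \ref{reach} provides a word $w'$ with
$T_{w'}T_w\Oo_p\cong\Oo_p[2]$. By the first case the concatenation $(w',w)$ is
completable. The inverse moves carry it to $(w,T_w^{-1}w')$, which has $w$ as
an initial segment.
\end{proof}

\subsection{The projection of a point}

Let $w$ be the restriction of an exceptional collection $(E_1,\ldots,E_n)$ on a
$C$-surface $X$. For $p\in C$ put $A=L_{E_1}\cdots L_{E_n}(i_*\Oo_p)$. We write
$\Hh^j$ for cohomology sheaves. We need two properties of $A$.

\begin{lemma}\label{triangle}
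There is a triangle $\Oo_p[1]\to i^*A\to T_w\Oo_p\to\Oo_p[2]$.
\end{lemma}
\begin{proof}
Put $A_n=i_*\Oo_p$, $G_n=\Oo_p$, $A_{j-1}=L_{E_j}A_j$ and $G_{j-1}=T_{S_j}G_j$. By
descending induction we construct maps $i^*A_j\to G_j$ with cone $\Oo_p[2]$ which
induce isomorphisms
\[
\RHom(E_k,A_j)\to\RHom(S_k,G_j)\qquad(k\leq j).
\]
For $j=n$ take the counit of the adjunction. Given the map for $j$, the composite
\[
\RHom(E_j,A_j)\otimes S_j\to i^*A_j\to G_j
\]
is the evaluation map whose cone is $G_{j-1}$. The octahedral axiom gives a map
$i^*A_{j-1}\to G_{j-1}$ with cone $\Oo_p[2]$. For $k<j$ it induces an isomorphism,
by lemma \ref{restrict}(2) and the five lemma. The case $j=0$ is the assertion.
\end{proof}

The next lemma is the argument of \cite{Pir23} mentioned in the introduction.

\begin{lemma}\label{rigid}
For $k\geq2$ the sheaf $\Hh^{-k}A$ is rigid, that is,
$\Ext^1(\Hh^{-k}A,\Hh^{-k}A)=0$.
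\end{lemma}
\begin{proof}
There is a triangle $B\to i_*\Oo_p\to A$ with $B$ in the category generated by the
$E_j$, and $\RHom(B,A)=0$. Since $X$ is a smooth surface, the spectral sequence
\[
E_2^{a,b}=\bigoplus_j\Ext^a(\Hh^jB,\Hh^{j+b}A)\Longrightarrow\Ext^{a+b}(B,A)=0
\]
lies in the columns $a=0,1,2$. No differential meets the column $a=1$, so this
column vanishes. Finally, $\Hh^{-k}A\cong\Hh^{1-k}B$ for $k\geq2$.
\end{proof}

\begin{proof}[Proof that {\rm(1)} implies {\rm(3)}]
The phase of $T_w\Oo_p$ does not depend on $p$. Neither does the class
$[T_w\Oo_p]-[\Oo_p]$ in the Grothendieck group, and when the phase is $3$ this class vanishes exactly
if $T_w\Oo_p\cong\Oo_p[2]$. So if (3) fails for one point, it fails for all.

Assume it fails. Then $T_w\Oo_p=G_p[k]$ for a sheaf $G_p$ and an integer $k\geq2$
independent of $p$. If $k=2$ then $G_p=\Oo_{p'}$ with $p'\neq p$. In all cases
$\Hom(T_w\Oo_p,\Oo_p[2])=0$, so lemma \ref{triangle} gives
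\[
i^*A\cong\Oo_p[1]\oplus G_p[k].
\]
Consider the exact sequences
\[
0\to(\Hh^jA)|_C\to\Hh^j(i^*A)\to\mathcal Tor_1(\Hh^{j+1}A,\Oo_C)\to0 ,
\]
where $|_C$ denotes the underived restriction. The sequence for $j=1-k$ shows that
the support of $\Hh^{1-k}A$ misses $C$ if $k\geq3$, and misses $p'$ if $k=2$. So
the last term of the sequence for $j=-k$, which is a quotient of $G_p$, vanishes. Thus
\[
G_p\cong(\Hh^{-k}A)|_C .
\]

The sheaves $G_p$ are pairwise nonisomorphic because $T_w$ is an equivalence. By
lemma \ref{rigid}, $X$ then carries uncountably many nonisomorphic rigid sheaves.
This is impossible: every coherent sheaf occurs in one of countably many Quot
schemes, and in each of them the isomorphism class of a rigid sheaf is open.
\end{proof}

\section{Arbitrary surfaces}

This section contains the proofs of theorem \ref{any} and corollary \ref{three}.
For an object $E$ on a smooth projective surface $Y$ put $\rho(E)=\rk E$ and
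$\kappa(E)=-K_Y\cdot c_1(E)$. The Riemann-Roch theorem gives
\begin{gather}
\chi(E,E')-\chi(E',E)=\rho(E)\kappa(E')-\kappa(E)\rho(E'),\label{skew}\\
\chi(E,E)=\rho^2\chi(\Oo_Y)+(\rho-1)c_1^2-2\rho c_2 .\label{quad}
\end{gather}

\begin{proof}[Proof of theorem \ref{any}]$\,$
\begin{enumerate}
\item An embedding gives an exceptional collection $(E_1,\ldots,E_n)$ on $Y$ with
$\chi(E_j,E_k)=\chi(S_j,S_k)$ for $j<k$. Let $\Lambda$ be the rational vector
space with basis $[E_j]$, and let $s:\Lambda\to\Qq^2$ send $[E_j]$ to $v(S_j)$.
Then
\[
\chi(x,y)-\chi(y,x)=\la s(x),s(y)\ra .
\]
If $s$ has rank at most one, take for $F$ any letter of $w$. Otherwise comparison with
(\ref{skew}) shows that $s$ and $(\rho,\kappa)$ have the same kernel. So there
is a spherical object $F$ such that $\rho$ is a nonzero multiple of
$\la s(\,\cdot\,),v(F)\ra$. Suppose that $\phi(T_wF)>\phi(F)+2$.

Pass to the word $u=(S_1,\ldots,S_m)$ of section 4, applying the corresponding
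mutations and shifts to the $E_j$. The relation $s[E_j]=v(S_j)$ persists. The
classes
\[
y_j=\frac{[E_{j+1}]}{r_{j+1}}-\frac{[E_j]}{r_j}\qquad(1\leq j<m)
\]
lie in the kernel of $\rho$, where $\chi$ is symmetric. Put $\beta_j=r_j^{-2}$.
The matrix $\chi(y_j,y_k)$ is tridiagonal, and by (\ref{markov})
\[
\chi(y_j,y_j)=-\beta_j\beta_{j+1}D_j,\qquad\chi(y_j,y_{j-1})=-\beta_j .
\]
Let $\Delta_j$ be its leading principal minor of size $j$. The identity
\[
r_{j+1}^2\alpha_{j-1}+D_j\alpha_j+r_j^2\alpha_{j+1}=0
\]
shows that the numbers $\beta_1\cdots\beta_{j+1}\la\alpha_0,\alpha_{j+1}\ra$ obey
the three term recursion for the $\Delta_j$. They have the initial values
$\Delta_{-1}=0$, $\Delta_0=1$, so they equal $\Delta_j$. Hence $\Delta_{j-1}$ has
the sign of $\sin\pi\theta_j$, where $\theta_j=\phi(F_j)-\phi(F)$.

Since $\theta_m>2$, by (\ref{steps}) there are $j<k\leq m$ with $1<\theta_j<2$ and
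$2<\theta_k<3$. Then $\Delta_{j-1}<0<\Delta_{k-1}$. So on the span of
$y_1,\ldots,y_{k-1}$ the number of negative squares of $\chi$ is even and
nonzero. But $\chi(x,x)=-c_1(x)^2$ on this span, by (\ref{quad}). This contradicts
the Hodge index theorem.

\item By lemma \ref{reach} some product $\Phi$ of shifts and twists sends $F$ to
$\Oo_p$. The word $\Phi w$ satisfies condition (3) of theorem \ref{main}, and
$D(\Phi w)$ is equivalent to $D(w)$. Now use lemma \ref{restrict}.

\item We may assume that $\phi(T_wF)=\phi(F)+2$. We look for another object
satisfying the strict inequality. Applying $\Phi$ and proposition \ref{normal},
we may assume that $w$ is standard with $L_1=\Oo_C$.

Only the phases of the letters matter, so we may replace the $L_j$ by other line
bundles of the same degrees. By the two steps in the proof of proposition
\ref{basic}, we may then assume that $w$ is the restriction of a full exceptional
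collection $(E_1,\ldots,E_n)$ on a $C$-surface $X$. Noether's formula gives
$K_X^2=12-n>0$. After inverse moves of $L_m$ past the skyscraper sheaves, the last
letter $S_n$ is a line bundle.

For a full collection $L_{E_1}\cdots L_{E_{n-1}}E_n\cong E_n\otimes K_X[2]$. By
lemma \ref{restrict}, therefore, $T_wS_n\cong S_n\otimes K_X|_C[2]$. Since
$\deg K_X|_C=-K_X^2<0$, we get $\phi(T_wS_n)<\phi(S_n)+2$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of corollary \ref{three}]
For a word of length three take $F=S_3$. The twist $T_{S_3}$ fixes $F$, and each of
the other two raises the phase by less than one. So theorem \ref{any}(2) applies.

In the second case $\phi(T_w\Oo_p)\leq3$, by theorem \ref{main} applied to the
collection on the del Pezzo surface. The length of $w$ is $12-K^2\leq11$, so
theorem \ref{any}(3) applies.
\end{proof}

\section{Path algebras}

It remains to treat quivers. The simple modules $E_j$ form, in a suitable order, a
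full exceptional collection in $D(Q)$. Our convention is that
$\dim\Ext^1(E_j,E_k)$ is the number of arrows from $j$ to $k$. Thus
\begin{equation}\label{arrows}
\chi(E_j,E_k)-\chi(E_k,E_j)=-b_{jk}.
\end{equation}
The sign is immaterial in condition (3), since we can apply a reflection of $\Zz^2$.

\begin{proof}[Proof of theorem \ref{quiver}]$\,$
\begin{enumerate}
\item[$(3\Rightarrow1,2)$] Choose primitive vectors with
$\la v_j,v_k\ra=-b_{jk}$. They lie in a closed half plane. Indeed, otherwise
all angles between consecutive directions would be less than $\pi$, and going
around clockwise would give an oriented cycle in $Q$. We can take the boundary of
the half plane to contain some $v_j$. After applying an element of $SL_2(\Zz)$ it is
then the upper half plane.

On any curve $C$ of genus one choose spherical objects $S_j$ with $v(S_j)=v_j$ and
$0\leq\phi(S_j)\leq1$, no two of them isomorphic up to shift. Number them so that
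$\phi(S_1)\geq\cdots\geq\phi(S_n)$, and let $w=(S_1,\ldots,S_n)$. For $j<k$ the
complex $\RHom(S_j,S_k)$ lies in degree one and has dimension $b_{jk}$. Products
and higher products of classes of degree one have degree two, so they vanish in
the directed category. The same holds for the simple modules of $Q$. Hence
$D(w)$ is equivalent to $D(Q)$.

The map $\tau_{S_j}$ is increasing and fixes $\phi(S_j)+1$. By descending induction,
\[
\phi(T_{S_j}\cdots T_{S_n}\Oo_p)\leq\phi(S_j)+1 .
\]
So $\phi(T_w\Oo_p)\leq2$, and theorem \ref{main} gives (1) and (2).

\item[$(1\Rightarrow3)$] By lemma \ref{restrict} the $E_j$ restrict to spherical
objects $S_j$. The vectors $v(S_j)$ are primitive, and
$\la v(S_j),v(S_k)\ra=-b_{jk}$.

\item[$(2\Rightarrow3)$] After mutations the given part of the collection is a
segment, and we can replace it by the $E_j$. By (\ref{skew}) and (\ref{arrows}) it
suffices to show that the vectors $(\rho,\kappa)$ of the members of a full
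exceptional collection are primitive. Perling \cite{Per18} proved that such a
collection on a rational surface can be turned, by mutations and shifts, into one
whose members have rank one. Their vectors are primitive. By (\ref{skew}) a
mutation replaces a vector $v$ by some $t_s^{\pm1}(v)$, which preserves primitivity.

\item[$(4\Rightarrow3)$] Here we use the hypothesis on the rows. We may assume that
$Q$ has an arrow. The vectors $v_j=(\rho(E_j),\kappa(E_j))$ satisfy
$\la v_j,v_k\ra=-b_{jk}$, so they span $\Qq^2$. If $\rho(E_j)$ is even, then
$c_1(E_j)^2$ is odd by (\ref{quad}), and so is $\kappa(E_j)$ by Wu's formula. Hence
$v_j\notin2\Zz^2$. In particular $v_j\neq0$, so row $j$ is nonzero. An odd prime
dividing $v_j$ would divide this row. Thus $v_j$ is primitive.
\end{enumerate}
Finally, (1) implies (4) trivially.
\end{proof}

We close by making condition (3) explicit.

\begin{proposition}\label{arith}
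Suppose $b=(b_{jk})$ is nonzero and let $g$ be the greatest common divisor of its
entries. Condition {\rm(3)} of theorem \ref{quiver} holds if and only if
\begin{enumerate}
\item $b$ has rank two;
\item the entries of each row have greatest common divisor $g$;
\item for each prime $\ell$ dividing $g$, the rows of $b/g$ define at most $\ell$
distinct points of projective space over $\Ff_\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
The rank must be two. In that case $\Zz^n/\ker b\cong\Zz^2$, and the images $u_j$ of
the basis vectors generate $\Zz^2$ and satisfy $b_{jk}=g\det(u_j,u_k)$ in a suitable basis. The
integral solutions of $b_{jk}=\det(v_j,v_k)$ are $v_j=Mu_j$, where $M$ is an
integer matrix of determinant $g$. Row $j$ of $b/g$ is the image of $u_j$ under a
linear map which is injective modulo every prime. So (2) says that the $u_j$ are
primitive. Given (2), condition (3) says that for $\ell\mid g$ they miss one of the $\ell+1$ lines in
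$\Ff_\ell^2$.

The vector $Mu_j$ is primitive exactly when $u_j$ avoids the kernel of $M$ modulo
every prime. For $\ell\mid g$ this kernel contains a line, so (2) and (3) are
necessary. Conversely, since $SL_2(\Zz)$ maps onto
$\prod_{\ell\mid g}SL_2(\Ff_\ell)$, we may assume that each missed line is spanned by
$(1,0)$. Then $M=\mathrm{diag}(g,1)$ works.
\end{proof}

For a quiver with three vertices and multiplicities $a,b,c$, not all zero, the
condition reads as follows: $\gcd(a,b)$, $\gcd(b,c)$ and $\gcd(a,c)$ have a common
value $g$, and if $g$ is even then so is $abc/g^3$.

\begin{thebibliography}{BeRa17}

\bibitem[Ati57]{Ati57} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. \textbf{7} (1957).

\bibitem[BeRa17]{BeRa17} P.~Belmans and T.~Raedschelders, \emph{Embeddings of
algebras in derived categories of surfaces}, Proc. Amer. Math. Soc. \textbf{145}
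(2017).

\bibitem[BoPo93]{BoPo93} A.~Bondal and A.~Polishchuk, \emph{Homological properties
of associative algebras: the method of helices}, Izv. Ross. Akad. Nauk Ser. Mat.
\textbf{57} (1993).

\bibitem[HaTh20]{HaTh20} A.~Harder and A.~Thompson, \emph{Pseudolattices, del Pezzo
surfaces, and Lefschetz fibrations}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem[HiPe11]{HiPe11} L.~Hille and M.~Perling, \emph{Exceptional sequences of
invertible sheaves on rational surfaces}, Compos. Math. \textbf{147} (2011).

\bibitem[Kuz17]{Kuz17} A.~Kuznetsov, \emph{Exceptional collections in surface-like
categories}, Sb. Math. \textbf{208} (2017).

\bibitem[Orl92]{Orl92} D.~Orlov, \emph{Projective bundles, monoidal transformations,
and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat.
\textbf{56} (1992).

\bibitem[Orl15]{Orl15} D.~Orlov, \emph{Geometric realizations of quiver algebras},
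Proc. Steklov Inst. Math. \textbf{290} (2015).

\bibitem[Orl16]{Orl16} D.~Orlov, \emph{Smooth and proper noncommutative schemes and
gluing of DG categories}, Adv. Math. \textbf{302} (2016).

\bibitem[Per18]{Per18} M.~Perling, \emph{Combinatorial aspects of exceptional
sequences on (rational) surfaces}, Math. Z. \textbf{288} (2018).

\bibitem[Pir23]{Pir23} D.~Pirozhkov, \emph{Admissible subcategories of del Pezzo
surfaces}, Adv. Math. \textbf{424} (2023).

\bibitem[Rai19]{Rai19} E.~Rains, \emph{The birational geometry of noncommutative
surfaces}, arXiv:1907.11301.

\bibitem[SeTh01]{SeTh01} P.~Seidel and R.~Thomas, \emph{Braid group actions on
derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001).

\bibitem[TeUr22]{TeUr22} J.~Tevelev and G.~Urz\'ua, \emph{Categorical aspects of the
Koll\'ar--Shepherd-Barron correspondence}, arXiv:2204.13225.

\end{thebibliography}

\end{document}
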